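\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[The Kyureghyan--Zieve permutation polynomials]{A short proof of the Kyureghyan--Zieve theorem on the permutations $X+\gamma\Tr(X^k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}\label{sec:intro}

For a prime power $q$, write $\Tr_{q^n/q}(X):=X+X^q+\dots+X^{q^{n-1}}$, which represents the trace from $\F_{q^n}$ to $\F_q$. A polynomial that acts bijectively on a finite field is called a \emph{permutation polynomial} of that field. In 2016 Kyureghyan and Zieve \cite{KZ} found nine infinite families of permutation polynomials of the shape $X+\gamma\Tr_{q^n/q}(X^k)$. Their proof uses several different methods, and for two of the families it depends on computations of Gr\"obner bases and resultants. Here we give a short proof of their whole theorem. It can be checked by hand, and it assumes only the basic properties of finite fields.

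\begin{theorem}[Kyureghyan--Zieve]\label{main}
Let $q$ be a prime power and $\gamma\in\F_{q^n}^*$. Any one of the conditions below implies that $X+\gamma\Tr_{q^n/q}(X^k)$ permutes\/ $\F_{q^n}$:
\begin{description}
\item[(a)] $n=2$, $k=2q-1$, $\gamma=-1/3$, where $q\equiv\pm1\pmod 6$
\item[(b)] $n=2$, $k=2q-1$, $\gamma^3=-1/27$, where $q\equiv 5\pmod 6$
\item[(c)] $n=2$, $k=(q^2+q+1)/3$, $\gamma=1$, where $q\equiv 1\pmod 3$
\item[(d)] $n=2$, $k=(q+1)^2/4$, $(2\gamma)^{(q+1)/2}=1$, where $q\equiv 1\pmod 4$
\item[(e)] $n=2$, $k=Q^3-Q+1$, $\gamma=-1$, where $q=Q^2$ with $Q>0$ odd
\item[(f)] $n=2$, $k=Q^3+Q^2-Q$, $\gamma=-1$, where $q=Q^2$ with $Q>0$ odd
\item[(g)] $n=3$, $k=(q^2+1)/2$, $\gamma=1$, where $q$ is odd
\item[(h)] $n=3$, $k=q^2-q+1$, $\gamma=-1/2$, where $q$ is odd
\item[(i)] $n=2\ell r$, $k=q^\ell+1$, $\gamma^{q^{2\ell}-1}=-1$, where $\ell,r$ are positive integers.
\end{description}
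\end{theorem}

Most of the difficulty lies in (e) and (f). We treat these together with (a), by noting that all three maps can be written as
\[
x\mapsto x+\gamma\Tr_{q^2/q}\bigl(x\,\sigma(x)^{q-1}\bigr)
\]
for an automorphism $\sigma$ of $\F_{q^2}$. The order of $\sigma$ is $2$ in case (a) and $4$ in cases (e) and (f), and the latter two cases differ only by the exchange of $\sigma$ and $\sigma^{-1}$. Two distinct points with the same image can be scaled to $z+1$ and $z-1$. This leaves a single equation in the conjugates of $z$, and completing a square shows that it has no solution. Cases (g) and (h) also have a common proof, because the two polynomials are inverse to each other up to a linear map. In cases (c), (d) and (i) we find preimages directly, and (b) is a rescaling of (a).

The proof of (e) in \cite{KZ} adapts a method of Dobbertin \cite{D}. It first deals with special values in two lemmas, then uses a Gr\"obner basis to obtain a quintic, factors the quintic, and excludes the unwanted roots by several resultant computations. The analogous computation for (f) is omitted there. Zheng, Yuan and Yu \cite{ZYY} later carried out a computation of the same kind for a trinomial equivalent to (f); see Remark~\ref{rem:ZYY}. We know of no earlier proof of (e) or (f) that avoids this elimination. Case (a) was reduced in \cite{KZ} to a statement about a rational function of degree~$3$, and another proof is attributed there to Hou. Classifications of bijective rational functions of this degree can be found in \cite{DZ,LT}. For further families of permutations built from the trace, see \cite{MG,HKK} and their references.

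Our main contribution is the proof of (e) and (f), with (a) as a by-product. In the other cases we owe much to \cite{KZ}. The arguments for (b) and (i) are from that paper. Those for (c) and (d) are its computations, carried out in the field itself so that no reduction to roots of unity is needed. The proof of (g) and (h) joins two identities which appear separately there. All of these steps are proved in full below.

Section~\ref{sec:general} derives the equation used for (a), (e) and (f). Sections~\ref{sec:ab}--\ref{sec:i} then go through the cases of Theorem~\ref{main} in order.

\section{General remarks and a criterion for injectivity}\label{sec:general}

From now on we abbreviate $\Tr_{q^n/q}$ to $\Tr$. We often use that $\Tr$ is $\F_q$-linear, that $\Tr(x^q)=\Tr(x)$ for $x\in\F_{q^n}$, and that a map from a finite set to itself is bijective once it is injective or surjective.

\begin{proposition}\label{prop:collision}
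Let $q$ be odd, let $\sigma$ be an automorphism of\/ $\F_{q^2}$, and let $\gamma\in\F_q^*$ be such that $\varepsilon:=2+\gamma^{-1}$ is nonzero. Suppose that
\[
F(x):=x+\gamma\Tr\bigl(x\,\sigma(x)^{q-1}\bigr)
\]
is not injective on\/ $\F_{q^2}$. Then there are $a,b\in\F_{q^2}$ with $a^q=a$ and $b^q=-b\ne0$ for which
\begin{equation}\label{eq:key}
\varepsilon(K^2-4A^2B^2)+4B(b-B)K+8AB^2(A-a)=0,
\end{equation}
where $A:=\sigma(a)$, $B:=\sigma(b)$ and $K:=A^2+B^2-1$.
\end{proposition}

\begin{proof}
Put $f(x):=\Tr(x\,\sigma(x)^{q-1})$, so that $f(cx)=cf(x)$ for $c\in\F_q$. Suppose $F(x)=F(y)$ with $x\ne y$. Since $\gamma f$ takes values in $\F_q$, the element $c:=(x-y)/2$ lies in $\F_q^*$. For $z:=(x+y)/(2c)$ we have $x=c(z+1)$ and $y=c(z-1)$. Hence $F(z+1)=F(z-1)$, that is,
\begin{equation}\label{eq:diff}
\frac{f(z+1)-f(z-1)}2=-\gamma^{-1}=2-\varepsilon.
\end{equation}
On $\F_q$ the map $f$ is multiplication by $2$, so $z\notin\F_q$. Thus $z=a+b$ with $a^q=a$ and $b^q=-b\ne0$. Applying $\sigma$ gives $A^q=A$ and $B^q=-B$, so for $t=\pm1$ we have
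\begin{align*}
f(z+t)&=(a+t+b)\,\frac{A+t-B}{A+t+B}+(a+t-b)\,\frac{A+t+B}{A+t-B}\\
&=2(a+t)+4B\,\frac{(a+t)B-b(A+t)}{(A+t)^2-B^2}\\
&=2(a+t)+4B\,\frac{(aB-bA)+t(B-b)}{(2A^2-K)+2tA}.
\end{align*}
No denominator vanishes, since $A+t\in\F_q$ and $B\notin\F_q$. The product of the last denominators for $t=1$ and $t=-1$ is
\[
(2A^2-K)^2-4A^2=K^2+4A^2(A^2-K-1)=K^2-4A^2B^2.
\]
Therefore
\begin{align*}
\frac{f(z+1)-f(z-1)}2
&=2+4B\,\frac{(B-b)(2A^2-K)-2A(aB-bA)}{K^2-4A^2B^2}\\
&=2+4B\,\frac{(b-B)K+2AB(A-a)}{K^2-4A^2B^2},
\end{align*}
and comparison with \eqref{eq:diff} gives \eqref{eq:key}.
\end{proof}

\section{The case $n=2$ and $k=2q-1$}\label{sec:ab}

The following result covers (a) and (b).

\begin{theorem}\label{thm:ab}
If $\gcd(q,6)=1$, then $F_\gamma(X):=X+\gamma\Tr(X^{2q-1})$ permutes\/ $\F_{q^2}$ for $\gamma=-1/3$. If $q\equiv5\pmod6$, then it does so for every $\gamma\in\F_{q^2}$ with $\gamma^3=-1/27$.
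\end{theorem}

\begin{proof}
Let $\sigma(x):=x^q$. The $q$-th power of $x\,\sigma(x)^{q-1}$ is $x^{2q-1}$, so these two elements have the same trace. If $F_{-1/3}$ is not injective, then \eqref{eq:key} holds with $\varepsilon=-1$, $A=a$ and $B=-b$. Using $a^2=K+1-b^2$, we obtain
\[
0=K^2-4a^2b^2+8b^2K=(K+2b^2)^2-4b^2.
\]
Hence $\pm2b=K+2b^2=a^2+3b^2-1$. This is impossible, since $a$ and $b^2$ lie in $\F_q$ but $b$ does not.

In the second assertion, $\omega:=-3\gamma$ is a cube root of unity and $3$ divides $2q-1$. Thus $F_\gamma(\omega x)=\omega F_{-1/3}(x)$, and $F_\gamma$ is bijective as well.
\end{proof}

\section{The case $n=2$ and $k=(q^2+q+1)/3$}\label{sec:c}

In case (c) each element can be recovered from its image.

\begin{theorem}\label{thm:c}
Let $q\equiv1\pmod3$ and $k=(q^2+q+1)/3$. Then $F(X):=X+\Tr(X^k)$ permutes\/ $\F_{q^2}$.
\end{theorem}

\begin{proof}
For $x\in\F_{q^2}^*$ put $y:=x^{k-1}=(x^{q-1})^{(q+2)/3}$. Then $y^q=y^{-1}$ and $x^q=xy^3$, so
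\[
F(x)=x+xy+(xy)^q=x(1+y+y^2)
\]
and
\[
F(x)^q=xy^3(1+y^{-1}+y^{-2})=yF(x).
\]
If $1+y+y^2=0$, then $y^3=1=y^{q+1}$, which forces $y=1$ and so $3=0$, contrary to $q\equiv1\pmod3$. Hence $F(x)\ne0=F(0)$. Moreover, $F(x)$ determines first $y=F(x)^{q-1}$ and then $x=F(x)/(1+y+y^2)$. So $F$ is injective.
\end{proof}

\section{The case $n=2$ and $k=(q+1)^2/4$}\label{sec:d}

For (d) we consider squares and nonsquares separately, as in \cite[\S5]{KZ}.

\begin{theorem}\label{thm:d}
Let $q\equiv1\pmod4$, put $m=(q+1)/2$ and $k=m^2$, and let $\gamma\in\F_{q^2}$ satisfy $(2\gamma)^m=1$. Then $F(X):=X+\gamma\Tr(X^k)$ permutes\/ $\F_{q^2}$.
\end{theorem}

\begin{proof}
We show that $F$ is surjective. Clearly $F(0)=0$. If $x$ is a nonsquare in $\F_{q^2}$, then $(x^k)^{q-1}=(x^{(q^2-1)/2})^m=-1$ because $m$ is odd. So $\Tr(x^k)=0$ and $F(x)=x$.

The nonzero squares form the subgroup of $\F_{q^2}^*$ of order $(q-1)m$. As $q-1$ and $m$ are coprime, this subgroup is $\F_q^*\cdot\mu_m$, where $\mu_m$ is the group of $m$-th roots of unity. Let $\theta:=2\gamma\in\mu_m$. For $c\in\F_q^*$ and $u\in\mu_m$ we have $(c\theta u^2)^k=c$, since $k=m^2=1+(q-1)\frac{q+3}4$. Hence
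\[
F(c\theta u^2)=c\theta u^2+c\theta=c(u+u^{-1})\cdot\theta u.
\]
Here $u+u^{-1}=\Tr(u)$ lies in $\F_q$, and it is nonzero because $u$ has odd order. As $u$ and $c$ vary, the right side therefore takes every value in $\F_q^*\cdot\mu_m$.
\end{proof}

\section{The cases $n=2$, $q=Q^2$ and $k=Q^3-Q+1$ or $k=Q^3+Q^2-Q$}\label{sec:ef}

We now come to (e) and (f).

\begin{theorem}\label{thm:ef}
Let $q=Q^2$ for an odd prime power $Q$, and let $k$ be either $Q^3-Q+1$ or $Q^3+Q^2-Q$. Then $F(X):=X-\Tr(X^k)$ permutes\/ $\F_{q^2}$.
\end{theorem}

\begin{proof}
For the first exponent let $\sigma(x):=x^Q$, so that $x^k=x\,\sigma(x)^{q-1}$. For the second let $\sigma(x):=x^{Q^3}$, so that $x^k=x^q(x^Q)^{q-1}$ is the $q$-th power of $x\,\sigma(x)^{q-1}$. In both cases, for all $x\in\F_{q^2}$,
\[
F(x)=x-\Tr\bigl(x\,\sigma(x)^{q-1}\bigr)\qquad\text{and}\qquad\sigma^2(x)=x^q.
\]

Suppose that $F$ is not injective. Then Proposition~\ref{prop:collision} applies with $\varepsilon=1$, and $\sigma$ acts on the resulting elements by
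\[
a\mapsto A\mapsto a,\qquad b\mapsto B\mapsto-b.
\]
Equation \eqref{eq:key} reads $K^2+4bBK=4B^2(K-A^2+2aA)$. Add $4b^2B^2$ to both sides and use $K-A^2=B^2-1$. This gives $(P/(2B))^2=S$, where
\begin{align*}
P&:=K+2bB=A^2+B^2+2bB-1,\\
S&:=b^2+B^2+2aA-1.
\end{align*}
Since $\sigma$ fixes $S$, it sends the square root $w:=P/(2B)$ to $\pm w$, and so $\sigma^2(w)=w$. But $\sigma^2$ fixes $P$ and negates $B$, so $\sigma^2(w)=-w$. Thus $w=0$, whence $P=S=0$. As $\sigma(P)=a^2+b^2-2bB-1$, it follows that
\[
0=P+\sigma(P)-S=(A-a)^2-1.
\]
So $A-a=\pm1$. This is a contradiction, because $\sigma$ negates $A-a$ and fixes $\pm1$.
\end{proof}

\begin{remark}
In \cite[\S7]{KZ} the authors observe how closely (e) and (f) resemble each other, and report that they could not deduce one from the other. The proof above accounts for the resemblance: they are the same statement, made for the two generators $\sigma$ of the Galois group of $\F_{Q^4}/\F_Q$.
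\end{remark}

\begin{remark}\label{rem:ZYY}
For $Q$ odd and $k=Q^3+Q^2-Q$, it is shown in \cite[\S3]{ZYY} by means of resultants that $T(X):=X-X^k+X^{qk}$ permutes $\F_{q^2}$. Choose $\omega\in\F_{q^2}^*$ with $\omega^q=-\omega$. Since $k=1+(q-1)(Q+1)$, we have $\omega^k=\omega$, and so $T(\omega x)=\omega F(x)$. That result is therefore equivalent to (f), and it too follows from Theorem~\ref{thm:ef}.
\end{remark}

\section{The cases $n=3$ and $k=(q^2+1)/2$ or $k=q^2-q+1$}\label{sec:gh}

One identity proves both (g) and (h).

\begin{theorem}\label{thm:gh}
Let $q$ be odd and $n=3$, and put
\begin{align*}
G(X)&:=X+\Tr\bigl(X^{(q^2+1)/2}\bigr),\\
H(X)&:=X-\tfrac12\Tr\bigl(X^{q^2-q+1}\bigr),\\
L(X)&:=X-\tfrac12\Tr(X).
\end{align*}
Then $G(L(H(x)))=x$ for all $x\in\F_{q^3}$. In particular, $G$ and $H$ permute\/ $\F_{q^3}$.
\end{theorem}

\begin{proof}
The identity is clear for $x=0$. For $x\ne0$ put $u:=x^{-1}$, $v:=u^q$, $w:=u^{q^2}$ and $c:=(uvw)^{-1}\in\F_q^*$. Then $x=cvw$ and $x^{q^2-q+1}=cv^2$. With $s:=u^2+v^2+w^2\in\F_q$ we get $H(x)=c(vw-s/2)$, and so
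\begin{equation}\label{eq:LH}
L(H(x))=c\Bigl(\frac{vw-uv-uw}2+\frac s4\Bigr)=cz^2,
\end{equation}
where $z:=(v+w-u)/2$. Since $(q^2+1)/2\equiv1\pmod{q-1}$, we also have
\begin{equation}\label{eq:G}
G(cz^2)=c\bigl(z^2+z^{q^2+1}+z^{1+q}+z^{q+q^2}\bigr)=c(z+z^q)(z+z^{q^2}).
\end{equation}
Now $z+z^q=w$ and $z+z^{q^2}=v$, so $G(cz^2)=cvw=x$. This proves the identity, which shows that $G$ is surjective and $H$ is injective.
\end{proof}

\begin{remark}
Up to changes of variable, \eqref{eq:LH} is the main identity of \cite[\S9]{KZ}, and \eqref{eq:G} is the factorization used in \cite[\S8]{KZ}. Composing them makes the remaining steps of those two proofs unnecessary. The inverse and the cycle structure of $G$ were studied by Gerike and Kyureghyan~\cite{GK}.
\end{remark}

\section{The case $k=q^\ell+1$ with $2\ell\mid n$}\label{sec:i}

Finally we prove (i). This is the argument of \cite[\S10]{KZ}, concluded with the inverse that a linear translator provides (cf.\ \cite{K}).

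\begin{theorem}\label{thm:i}
Let $n=2\ell r$ with $\ell,r$ positive integers, and let $\gamma\in\F_{q^n}$ satisfy $\gamma^{q^{2\ell}-1}=-1$. Then $F(X):=X+\gamma\Tr(X^{q^\ell+1})$ permutes\/ $\F_{q^n}$.
\end{theorem}

\begin{proof}
Put $R:=q^\ell$, $\beta:=\gamma^{R+1}$ and $f(x):=\Tr(x^{R+1})$. For $x\in\F_{q^n}$ and $c\in\F_q$,
\[
f(x+c\gamma)=f(x)+c\Tr(x^R\gamma+x\gamma^R)+c^2\Tr(\beta).
\]
From $\gamma^{R^2}=-\gamma$ we get $(x\gamma^R)^R=-x^R\gamma$, so the coefficient of $c$ is zero. We also get $\beta^R=-\beta$, so $\Tr_{q^n/R}(\beta)=\sum_{i=0}^{2r-1}(-1)^i\beta=0$, and hence $\Tr(\beta)=0$. Thus $f(x+c\gamma)=f(x)$. Taking $c=-f(x)$ gives $F(x-\gamma f(x))=x$, so $F$ is surjective.
\end{proof}

All cases of Theorem~\ref{main} are now proved.

\end{document}
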